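\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\boldsymbol{\psi}}
\begin{document}
\title{An exact sum rule for quark energy loss and its separation from nuclear parton distribution functions in the Drell-Yan reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{134mm}
\begin{center}
Abstract
\end{center}
The quark energy loss fitted to nuclear Drell-Yan ratios varies between zero and 2 GeV/fm with the choice of nuclear parton distribution functions. We show that the loss can be both calculated and extracted without these functions if each lepton pair is weighted with the Bessel function $J_0(bq_T)$ of its transverse momentum. For one soft induced gluon and any number of scatterings, the loss in the weighted cross section tends at high energy to $\Delta E(b)=-(\alpha_sN_cL/4b)\,d\ln S/db$, where $L$ is the path length and $S(b)$ is the transverse momentum broadening factor. This sum rule holds at finite $N_c$ for a general screened interaction, and it extends to any density profile. The loss is exactly quadratic in $L$, contains no logarithm of the energy, and tends for $b\to0$ to one half of the usual inclusive value. The nuclear distributions enter the same observable only through factors common to all bins of equal $x_2$, and they are eliminated in closed form. Prospects for proton and pion beams are presented.
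\end{minipage}
\end{center}

\vskip 0.5cm
{\bf I Introduction}

Hard reactions on nuclei carry two kinds of information. They measure the parton distributions of bound nucleons, and they show how a fast parton propagates through cold nuclear matter. Both are needed as a baseline for heavy ion collisions, and each is a background to the other.

The Drell-Yan process$^{[1]}$ is the simplest case, because the lepton pair leaves the nucleus undisturbed. The beam quark scatters and radiates gluons before it annihilates, which depletes the yield at large beam momentum fraction $x_1$. Shadowing depletes the yield at small target momentum fraction $x_2$. In the Fermilab E866 experiment$^{[2]}$ these two regions contain largely the same events.

Brodsky and Hoyer$^{[3]}$ argued that the energy loss is limited by the transverse momentum that the quark receives. In the theory of Baier, Dokshitzer, Mueller, Peign\'e and Schiff (BDMPS)$^{[4]}$ and of Zakharov$^{[5]}$, the inclusive mean loss over a length $L$ is
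\begin{equation}
\Delta E_{\rm incl}=\tfrac14\alpha_sN_c\,\hat q_FL^2 , \label{bdmps}
\end{equation}
where $\hat q_F$ is the squared transverse momentum gained by the quark per unit length. This relation uses the harmonic approximation for the interaction. For a screened Coulomb interaction the loss grows with the logarithm of the energy, and this logarithm comes from single scattering$^{[6]}$.

Duan, Song, Wang and Li$^{[7]}$ fitted the E866 ratios with a loss $\alpha L$. They obtained a good description with $\alpha=0$ for the EKRS nuclear distributions, with $\alpha=1.99$ GeV/fm for HKM01, and with $\alpha=1.92$ GeV/fm for HKN04. Like Garvey and Peng$^{[8]}$, they proposed lower beam energies as a remedy, also for deciding between $L$ and $L^2$. Arleo, Na\"{\i}m and Platchkov$^{[9]}$ later combined the BDMPS theory with a next-to-leading order cross section. Following Ref.~[10], they noted that nuclear distributions alone give a ratio that depends approximately on $x_2$ only, and they found this scaling violated by preliminary 120 GeV data. Higher-twist calculations give a small effect at 800 GeV$^{[11]}$, and the E866 ratios are still used in global fits of nuclear distributions$^{[12]}$. The separation of the different nuclear effects remains an open problem$^{[13]}$.

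The work closest to ours is that of Ke, Terry and Vitev$^{[14]}$, continued by Ke$^{[15]}$. They studied the cross section as a function of the variable $b$ conjugate to the transverse momentum of the pair, and found that the energy loss depends on $b$. Their radiation kernel is computed at first order in opacity, that is, in the number of scatterings, and its logarithmically enhanced part is resummed. Liou, Mueller and Wu$^{[16]}$ and Zakharov$^{[17]}$ gave the emission spectrum in $b$ space with multiple scattering, and used it to calculate radiative corrections to broadening.

In this report we evaluate the energy moment of that spectrum in closed form, to all orders in opacity and without a harmonic or logarithmic approximation. The result fixes the $b$-dependent loss in terms of the broadening. We then show how to extract this loss from data for arbitrary nuclear parton distributions.

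\vskip 0.3cm
{\bf II Nuclear Drell-Yan reaction with a Bessel weight}

Let $E$ be the beam energy in the rest frame of the nucleus, and let $M^2=x_1x_2s$ be the squared mass of the pair. Following the method of Bessel weighting$^{[18]}$, we consider the cross section per nucleon
\begin{equation}
W^A(x_1,x_2,b)=\int d^2q_T\,J_0(bq_T)\,\frac{d\sigma^A}{dx_1dx_2d^2q_T}.
\end{equation}
Without rescattering, transverse momentum dependent factorization$^{[19]}$ states that, to all orders in $\alpha_s$ and up to powers of $1/(bM)$ and $\Lambda_{\rm QCD}/M$,
\begin{equation}
W^A=\sum_f H_f(M,b)\,F_f(x_1,b)\,T^A_{\bar f}(x_2,b). \label{tmd}
\end{equation}
The sum runs over light quarks and antiquarks. $F_f$ and $T^A_{\bar f}$ are the beam and nuclear distributions at fixed reference scales. Their evolution is multiplicative and independent of $x$, of flavor and of the hadron, so we have put it into the target-independent factor $H_f$. Apart from three-loop singlet terms, $H_f$ depends on flavor only through $e_f^2$.

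Now let the quark cross matter at times $-L<t<0$ and annihilate at $t=0$. Let $C(q,t)\ge0$ be the isotropic rate of scatterings with momentum transfer $\bq$. The dipole scattering rate and the broadening factor are
\begin{equation}
\gamma(b,t)=\int d^2q\,C(q,t)\,(1-e^{i\bq\cdot\bb}),\qquad
S(b)=\exp\Big[-\int_{-L}^0dt\,\gamma(b,t)\Big].
\end{equation}
We assume only that, for some $0<\eta\le1$,
\begin{equation}
\sup_t\int d^2q\,C(q,t)\,(1+q^{1+\eta})<\infty . \label{ass}
\end{equation}
A screened Coulomb interaction satisfies this for every $\eta<1$.

The quark has transverse position $0$ in the amplitude and $\bb$ in the conjugate amplitude. A gluon of energy $\omega$ is emitted at time $t_1$ in one of them and at $t_2>t_1$ in the other. In between it has position $\bB$, and the three partons scatter at the rate$^{[17,20]}$ $\gamma(b,t)+V$, where
\begin{equation}
V(\bB,t)=\frac{N_c}{2C_F}\big[\gamma(B,t)+\gamma(r,t)-\gamma(b,t)\big],\qquad \br=\bB-\bb . \label{V}
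\end{equation}
Let $G$ be the retarded Green function of
\begin{equation}
\partial_tG=(\kappa\nabla^2-V)G,\qquad \kappa=\frac{i}{2\omega},
\end{equation}
and let $G_0$ be the same function for $V=0$. After the factor $S(b)$ is taken out, the induced real emission spectrum is
\begin{equation}
\omega\frac{dI_b}{d\omega}=\frac{2\alpha_sC_F}{\omega^2}\,{\rm Re}\int_{-\infty}^0\!dt_2\int_{-\infty}^{t_2}\!dt_1\,
\nabla_2\!\cdot\!\nabla_1(G-G_0)(\bB_2,t_2;\bB_1,t_1)\Big|_{\substack{\bB_2=\bb\\ \bB_1=0}} , \label{spec}
\end{equation}
with $\omega\to\omega+i0$. This is the sum of the two real terms in Eq.~(12) of Ref.~[16], written for an incoming quark and the potential (\ref{V}). The subtracted term is vacuum radiation, which is already contained in $F_f$. At $b=0$ Eq.~(\ref{spec}) is the usual BDMPS-Zakharov spectrum. For $b>0$ it is a Bessel transform and need not be positive.

A quark that radiates must have started with the fraction $x_1+\omega/E$, while virtual corrections leave $x_1$ unchanged. To first order in the induced radiation, therefore,
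\begin{align}
W^A&=\sum_fH_f\,T^A_{\bar f}\,\big\langle S\,[(1+N)F_f+\delta F_f]\big\rangle , \label{WA}\\
\delta F_f&=\int_0^\infty d\omega\,\frac{dI_b}{d\omega}\,\big[F_f(x_1+\omega/E,b)-F_f(x_1,b)\big]. \label{dF}
\end{align}
The brackets average over the annihilation point with the nuclear density. The number $N$ is the integral of the real minus the virtual spectrum. It is the radiative correction to broadening$^{[16]}$, and for soft gluons it does not depend on the beam, on flavor or on $x_1$.

Equations (\ref{spec})--(\ref{dF}) are our framework. It assumes independent scatterings, an annihilation vertex localized on the scale $L$, and one induced gluon that is soft compared with the quark. The last condition is best satisfied at large $x_1$. The word ``exact'' below refers to this framework.

\vskip 0.3cm
{\bf III Constraint on quark energy loss from broadening}

Our main result is that, for every $b>0$,
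\begin{equation}
\delta F_f=\frac1E\Big[\Delta E(b)\,\frac{\partial F_f}{\partial x_1}+O(E^{-\eta/2})\Big], \label{shift}
\end{equation}
where
\begin{equation}
\boxed{\;\Delta E(b)=\frac{\alpha_sN_c}{2b}\int_{-L}^0dt\,|t|\,\frac{\partial\gamma(b,t)}{\partial b}\;} \label{main}
\end{equation}
to all orders in opacity. Thus the effect of the radiation is a shift $\Delta x_1=\Delta E(b)/E$, of the form postulated in Ref.~[7], and its size is now determined. We take $F_f$ to be $(1-x)^p$, $p\ge1$, times a twice continuously differentiable function, and zero for $x>1$.

The derivation has four steps. We write the spectrum as the real part of an analytic function of $\omega$, estimate this function in the upper half plane, integrate it along a contour, and fold the result with the beam distribution. The sign $\lesssim$ means an inequality up to a constant that may depend on $b$ and on the medium, but not on $\omega$, $\bB$ or $t$.

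{\it Analytic form of the spectrum.} Take ${\rm Im}\,\omega>0$, so that ${\rm Re}\,\kappa>0$, and put $\bp(\bB)=\bB/(2\pi B^2)$. The free kernel for a displacement $\bB-\bB'$ in a time $\tau$ is $G_0=e^{-(\bB-\bB')^2/4\kappa\tau}/(4\pi\kappa\tau)$. Direct integration gives
\begin{equation}
\int_0^{\tau_0}d\tau\,\nabla_{\bB'}G_0=\frac1\kappa\,\bp(\bB-\bB')\,e^{-(\bB-\bB')^2/4\kappa\tau_0}. \label{free}
\end{equation}
We use the Dyson identities $G-G_0=-GVG_0=-G_0VG$. The first identity and Eq.~(\ref{free}) with $\tau_0=\infty$ give
\[
\int_{-\infty}^tdt_1\,\nabla_1G(\bB,t;0,t_1)=\frac1\kappa\,[\bp(\bB)+\bw(\bB,t)],
\]
where
\begin{equation}
\partial_t\bw=\kappa\nabla^2\bw-V\bw-\bj,\qquad \bj=V\bp(\bB),\qquad \bw|_{t=-L}=0. \label{w}
\end{equation}
We insert the second identity in Eq.~(\ref{spec}) and do the $t_2$ integral with Eq.~(\ref{free}). Since $\kappa^{-2}=-4\omega^2$, the result is $\omega\,dI_b/d\omega={\rm Re}\,\Phi(\omega+i0)$, with
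\begin{equation}
\Phi(\omega)=8\alpha_sC_F\int_{-L}^0dt\int d^2r\;e^{i\omega r^2/2|t|}\;\bp(\br)\cdot(\bj+V\bw). \label{Phi}
\end{equation}
The term with $\bj$, called $\Phi_1$, is the first order in opacity. The term with $\bw$, called $\Phi_2$, is the sum of all higher orders.

By Eq.~(\ref{ass}), $V$ and $\nabla V$ are bounded, and $\nabla V$ is H\"older continuous with exponent $\eta$. The essential property of Eq.~(\ref{V}) is that $V$ vanishes at both emission points, $\bB=0$ and $\bB=\bb$. Hence $|V|\lesssim\min(1,B,r)$. Considering $r\le b/2$ and $r>b/2$ separately, we find
\begin{equation}
\begin{gathered}
|V\bp(\br)|\lesssim\min(1,r^{-1/2}),\qquad |\bj|\lesssim\min(r^\eta,r^{-1/2}),\\
|\bj-(\br\cdot\bg)\,\bp(\bb)|\lesssim r^{1+\eta},\qquad
\bg\equiv\nabla V(\bb,t)=\frac{N_c}{2C_F}\frac{\bb}{b}\frac{\partial\gamma}{\partial b}.
\end{gathered} \label{bounds}
\end{equation}
The last estimate is Taylor's formula for $r\le b/2$. For $r>b/2$ it holds because both terms are $O(r)$.

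The functions $V$ and $\bj$ are bounded, and $\int d^2B\,|G_0|=|\kappa|/{\rm Re}\,\kappa$. The time-ordered iteration of Eq.~(\ref{w}) therefore converges like an exponential series, uniformly on compact subsets of ${\rm Im}\,\omega>0$. For each such $\omega$, both $\bw$ and $\nabla\bw$ are bounded. It follows that $\Phi$ is analytic in the upper half plane. Since $V$ is real, $\Phi(-\omega^*)=\Phi(\omega)^*$.

{\it Estimate in the upper half plane.} Define a transverse length $\ell$ by
\begin{equation}
\ell^2=\frac{L}{2\,{\rm Im}\,\omega}=\frac{L|\kappa|^2}{{\rm Re}\,\kappa},\qquad\text{so that}\qquad
|e^{i\omega r^2/2|t|}|\le e^{-r^2/4\ell^2}.
\end{equation}
In $\Phi_1$ we first replace $\bj$ by $(\br\cdot\bg)\bp(\bb)$. The angular average of $(\br\cdot\bg)\,\bp(\br)\cdot\bp(\bb)$ is $\bg\cdot\bb/(8\pi^2b^2)$, and the Gaussian integral is $2\pi i|t|/\omega$. This part of $\Phi_1$ is therefore $2i\Delta E(b)/(\pi\omega)$, with $\Delta E(b)$ given by Eq.~(\ref{main}). By Eq.~(\ref{bounds}) the rest is
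\[
\lesssim\int d^2r\,r^\eta e^{-r^2/4\ell^2}\lesssim\ell^{2+\eta}.
\]
Since $\bj$ is bounded, we also have $|\Phi_1|\lesssim\ell$.

For $\Phi_2$ we use the exponential weight method of Gaffney and Davies$^{[21]}$. Let $h=e^{-r/\ell}$, so that $|\nabla h|=h/\ell$, and let $\|\cdot\|$ be the $L^2$ norm in the transverse plane. We multiply Eq.~(\ref{w}) by $h^2\bw^*$, integrate by parts and take the real part. With $V\ge-V_0$, where $V_0=(N_c/2C_F)\sup_t\gamma(b,t)$, this gives
\begin{align*}
\frac12\frac{d}{dt}\|h\bw\|^2
&\le-{\rm Re}\,\kappa\,\|h\nabla\bw\|^2+\frac{2|\kappa|}{\ell}\|h\bw\|\,\|h\nabla\bw\|\\
&\qquad+V_0\|h\bw\|^2+\|h\bj\|\,\|h\bw\|\\
&\le\Big(\frac1L+V_0\Big)\|h\bw\|^2+\|h\bj\|\,\|h\bw\| .
\end{align*}
The second inequality follows by maximizing over $\|h\nabla\bw\|$. Gronwall's inequality and Eq.~(\ref{bounds}) now give
\[
\|h\bw\|\le e^{1+V_0L}\int_{-L}^0dt\,\|h\bj\|\lesssim\min(\ell^{1+\eta},\ell^{1/2}).
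\]
Equation (\ref{bounds}) also gives
\[
\|h^{-1}e^{-r^2/4\ell^2}V\bp(\br)\|\lesssim\min(\ell,\ell^{1/2}).
\]
By the Cauchy-Schwarz inequality, $|\Phi_2|\lesssim\min(\ell^{2+\eta},\ell)$. Altogether, in the whole upper half plane,
\begin{equation}
\Big|\Phi(\omega)-\frac{2i\,\Delta E(b)}{\pi\omega}\Big|\lesssim({\rm Im}\,\omega)^{-1-\eta/2},\qquad
|\Phi(\omega)|\lesssim({\rm Im}\,\omega)^{-1/2}. \label{est}
\end{equation}

{\it Contour integral.} Consider the radiated energy with a continuous cutoff,
\begin{equation}
{\cal E}(\Omega)=\int_0^\Omega d\omega\,\Big(1-\frac{\omega^2}{\Omega^2}\Big)\,\omega\frac{dI_b}{d\omega}.
\end{equation}
The real part of $\Phi(\omega+i0)$ is even and its imaginary part is odd. So ${\cal E}$ is half the integral of $(1-\omega^2/\Omega^2)\Phi$ from $-\Omega$ to $\Omega$. No contribution is concentrated at $\omega=0$: by the second bound in Eq.~(\ref{est}), the interval $(-\delta,\delta)$, deformed into a semicircle, contributes $O(\delta^{1/2})$. Cauchy's theorem gives
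\[
{\cal E}(\Omega)=-\frac i2\int_0^\pi d\theta\,(1-e^{2i\theta})\,\Omega e^{i\theta}\,\Phi(\Omega e^{i\theta}).
\]
The term $2i\Delta E/(\pi\omega)$ contributes exactly $\Delta E$. For the remainder we use $|1-e^{2i\theta}|=2\sin\theta$ and the first bound in Eq.~(\ref{est}). For all $\Omega>0$ we obtain the sum rule
\begin{equation}
|{\cal E}(\Omega)-\Delta E(b)|\lesssim\Omega^{-\eta/2}\int_0^\pi\frac{d\theta}{(\sin\theta)^{\eta/2}}\lesssim\Omega^{-\eta/2}. \label{sum}
\end{equation}

{\it Folding with the beam distribution.} We omit the labels $f$ and $b$, and put
\[
\varphi(u)=\frac{F(x_1+u)-F(x_1)}{u},\qquad
m(v)=\frac{v^2}{2}\Big(\frac{\varphi'(v)}{v}\Big)'=\frac{F''(x_1+v)-3\varphi'(v)}{2}.
\]
The function $m$ is bounded near $v=0$, is integrable, and falls as $v^{-2}$. For $p=1$ it includes a delta function at $v=1-x_1$, which does not affect the argument. We have
\[
\varphi(u)=\int_u^\infty dv\,m(v)\Big(1-\frac{u^2}{v^2}\Big),
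\]
because both sides vanish at infinity and have the same derivative. At $u=0$ this gives $\int_0^\infty m\,dv=F'(x_1)$. Substitution in Eq.~(\ref{dF}) yields
\begin{equation}
\delta F=\frac1E\int_0^\infty dv\,m(v)\,{\cal E}(vE).
\end{equation}
To justify the exchange of integrals, one first cuts $\varphi$ off smoothly at large $u$. The cutoff can then be removed, since ${\cal E}$ is bounded at infinity and $m=O(v^{-2})$ uniformly in the cutoff. Finally $\int|m|\,v^{-\eta/2}dv$ is finite, so Eq.~(\ref{sum}) gives Eq.~(\ref{shift}). This completes the derivation. The limit depends only on $\varphi(0)$, so it is built up by gluons with $\omega\ll E$, in agreement with the soft approximation.

We turn to the consequences. In a uniform medium $S=e^{-L\gamma}$, and Eq.~(\ref{main}) becomes
\begin{equation}
\Delta E(b)=\frac{\alpha_sN_c}{4}\,L^2\,\frac{\gamma'(b)}{b}=-\frac{\alpha_sN_cL}{4b}\,\frac{d\ln S}{db}. \label{unif}
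\end{equation}
The high energy loss is thus quadratic in $L$ at every opacity, with no linear term. Let $P(k)$ be the probability that the elastic scatterings give the quark a total transverse momentum $p_T>k$. Since $S=\overline{J_0(bp_T)}$ and $\int_0^{p_T^2}dk^2J_0(bk)=2p_TJ_1(bp_T)/b$, Eq.~(\ref{unif}) can be written as
\begin{equation}
S(b)\,\Delta E(b)=\int_0^\infty dk^2\,J_0(bk)\,\frac{d\Delta E}{dk^2},\qquad
\frac{d\Delta E}{dk^2}=\frac{\alpha_sN_cL}{8}\,P(k). \label{mom}
\end{equation}
The induced loss at a given transverse momentum of the quark is therefore set by the probability of a larger elastic deflection.

For the screened Coulomb interaction we use the notation of Ref.~[15], $C=\alpha_sC_F\rho_G/[\pi(q^2+\xi^2)^2]$. Then
\begin{equation}
\gamma=\frac{\alpha_sC_F\rho_G}{\xi^2}\,[1-\xi bK_1(\xi b)],\qquad
\Delta E(b)=\frac{\alpha_s^2N_cC_F}{4}\,\rho_GL^2K_0(\xi b). \label{yuk}
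\end{equation}
At small $b$, $K_0\simeq\frac12\ln(\mu_b^2/\xi^2)$ with $\mu_b=2e^{-\gamma_E}/b$. This logarithm has the range found in Refs.~[14,15]. Equation (\ref{yuk}) gives the complete function of $b$ and shows that higher orders in opacity do not change it. The coefficient of the logarithm is one half of what one gets by cutting off $\hat q_F$ in Eq.~(\ref{bdmps}) at $q\sim1/b$. Likewise, if $\gamma\simeq\hat q_Fb^2/4$, Eq.~(\ref{unif}) gives $\Delta E(b\to0)=\frac12\Delta E_{\rm incl}$.

The factor $\frac12$ can be checked in momentum space. The Fourier transform of the first order term is
\begin{equation}
{\rm Re}\,\Phi_1=\frac{\alpha_sN_c}{\pi^2}\int dt\,d^2q\,C\int d^2l\,
\Big[1-\cos\frac{l^2t}{2\omega}\Big]\frac{\bq\cdot(\bl+\bq)}{l^2(\bl+\bq)^2}
\big[e^{i\bl\cdot\bb}+e^{i(\bl+\bq)\cdot\bb}\big].
\end{equation}
At $b=0$ this is the spectrum of Ref.~[6], and the two exponentials contribute equally. The $\omega$ integral of the first bracket is $\pi l^2|t|/4$. With the first exponential, the average over the direction of $\bq$ then gives $\theta(q-l)$, which reproduces Eq.~(\ref{main}). With the second exponential, the average at fixed $\bl+\bq$ gives zero for $b>0$. At $b=0$ this change of variable is not allowed, because the $\bl$ integral has become linearly divergent. The limits $b\to0$ and $E\to\infty$ do not commute.

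The transition between the two limits can be seen explicitly at first order in opacity with $\gamma=\hat q_Fb^2/4$. In this case $V=(N_c\hat q_F/4C_F)\,\bB\cdot\br$, and Eq.~(\ref{Phi}) gives
\begin{equation}
{\rm Re}\,\Phi_1=\frac{\alpha_sN_c\hat q_F}{\pi}\int_{-L}^0dt\,|t|\int_0^\infty da\,c(a)\cos\omega a,\qquad a=\frac{r^2}{2|t|}.
\end{equation}
Here $c$ is the mean squared cosine of the angle between $\bB$ and $\br$ at fixed $r$. It equals $\frac12$ for $r<b$ and $1-b^2/2r^2$ for $r>b$. The energy integral selects $r\to0$, where $c=1$ for $b=0$ and $c=\frac12$ otherwise.

For a beam distribution of the form $e^{-\lambda x}$, the weight in Eq.~(\ref{dF}) is proportional to $(1-e^{-\nu\omega})/\nu\omega$, with $\nu=\lambda/E$. Its cosine transform is $\ln(1+\nu^2/a^2)/2\nu\le\nu/2a^2$. In this example the effective loss, $\Delta E_{\rm eff}=E\,\delta F/F'$, therefore obeys
\begin{equation}
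0\le\frac{\Delta E_{\rm eff}}{\Delta E(b)}-1\le\frac{2\lambda L}{3\pi Eb^2}. \label{fin}
\end{equation}
We use this below as an estimate of the finite energy corrections.

\vskip 0.3cm
{\bf IV Separation from nuclear parton distribution functions}

Inserting Eq.~(\ref{shift}) in Eq.~(\ref{WA}), and keeping the first order in the induced radiation, we find
\begin{equation}
W^A=\sum_f\tau_f^A\,H_f\Big[F_f+\frac{\Delta E_A}{E}\frac{\partial F_f}{\partial x_1}\Big],\qquad
\Delta E_A(b)=\frac{\langle S\,\Delta E\rangle}{\langle S\rangle}. \label{lin}
\end{equation}
Shadowing, the EMC effect, the neutron excess and the broadening factor are all contained in the numbers $\tau^A_f=T^A_{\bar f}\,\langle S(1+N)\rangle$. These are the same in all bins of equal $x_2$ and $b$, even if the masses differ. The $q_T$-integrated cross section lacks this property, because there the nuclear quarks and gluons enter through convolutions that depend on $M$ and $x_1$.

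Suppose that $n$ quark and antiquark flavors contribute. We take $n+1$ bins of equal $x_2$ and $b$, which may differ in $x_1$, beam energy or beam particle. Let $X$ and $Y$ be the $(n+1)\times n$ matrices with entries $H_fF_f$ and $H_fE^{-1}\partial F_f/\partial x_1$. They contain no nuclear quantity, and Eq.~(\ref{lin}) reads $W=(X+\Delta E_AY)\tau$.

If $X$ has rank $n$, we can choose a nonzero row vector $z$ with $zX=0$ and a left inverse $X^+$. Then $zW=\Delta E_A\,zY\tau$, while $X^+W=\tau$ at zeroth order in the loss. To first order,
\begin{equation}
\Delta E_A(b)=\frac{zW}{zYX^+W}. \label{extract}
\end{equation}
The loss is a ratio of two linear combinations of measured cross sections, for arbitrary nuclear distributions.

The denominator vanishes at this order only if $Y\tau$ lies in the range of $X$. In that case the loss is equivalent to a change of $\tau$, and no method can obtain it from these bins. The same equivalence holds whenever each $x_2$ is measured only once, as in a ratio versus $x_1$ at fixed mass and beam energy. A fit to such a ratio must rely on the assumed nuclear distributions, which is the difficulty met in Ref.~[7].

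The formula simplifies when a single beam distribution $F$ enters. With $R=W^{A_1}/W^{A_2}$ and $\lambda=-\partial\ln F/\partial x_1$,
\begin{equation}
\frac{R(x_1,x_2,b)}{R(x_1',x_2,b)}=1-\frac{\Delta E_{A_1}-\Delta E_{A_2}}{E}\,\big[\lambda(x_1)-\lambda(x_1')\big]. \label{double}
\end{equation}
The hard factor, the evolution and the relative normalization of the two targets now cancel as well. For protons this is the approximation of $u$ quark dominance. For the difference of $\pi^-$ and $\pi^+$ cross sections no dominance is needed. Charge conjugation and isospin symmetry of the pion reduce that difference in Eq.~(\ref{tmd}) to
\[
F^\pi_v(x_1,b)\,\big[H_u(T^A_u-T^A_{\bar u})-H_d(T^A_d-T^A_{\bar d})\big],
\]
where $F_v^\pi$ is the pion valence distribution. With $H_u=4H_d$, Eq.~(\ref{double}) then holds for any two nuclei.

\vskip 0.3cm
{\bf V Prospects and summary}

For a uniform sphere of radius $R_A=1.2A^{1/3}$ fm, the path length has the distribution $(3/4R_A)(1-L^2/4R_A^2)$ on $0<L<2R_A$. Thus $\langle L\rangle=3R_A/4$ and $\langle L^2\rangle=4R_A^2/5$. Equations (\ref{unif}) and (\ref{lin}) give
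\begin{equation}
\Delta E_A(b)=\frac{\alpha_sN_c}{4}\,\frac{\gamma'(b)}{b}\,\frac{\langle L^2e^{-\gamma L}\rangle}{\langle e^{-\gamma L}\rangle}. \label{nuc}
\end{equation}
The last factor is at most $\langle L^2\rangle$, since the weight decreases with $L$. If $C$ is a positive superposition of Gaussians, as the screened Coulomb interaction is, then $\gamma$ is increasing and concave in $b^2$. It follows that $0\le\gamma'/b\le\hat q_F(b)/2$, where $\hat q_F(b)=4\gamma/b^2$. For $N_c=3$ we obtain
\begin{equation}
0\le\Delta E_A(b)\le\tfrac{3}{10}\,\alpha_s\,\hat q_F(b)\,R_A^2 .
\end{equation}
For orientation we take $\alpha_s=0.5$ and identify $\hat q_F(b)$ with the value 0.024 GeV$^2$/fm used in Ref.~[11]. In tungsten the bound is then 0.85 GeV, or 0.17 GeV/fm of mean path length. The inclusive value (\ref{bdmps}) is twice as large. Both lie far below 1.99 GeV/fm, in line with earlier estimates$^{[4,9]}$.

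Table 1 shows Eq.~(\ref{nuc}) for the interaction (\ref{yuk}). The parameters $\rho_G$ and $\xi$ are those of Ref.~[15]. That work uses a running coupling, whereas ours is fixed, so the entries are only illustrative.

\begin{table}[h]
\caption{The loss $\Delta E_A(b)$ in GeV for $\alpha_s=0.5$, $\rho_G=0.5$ fm$^{-3}$ and $\xi^2=0.12$ GeV$^2$.}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$b$ (GeV$^{-1}$) & C & Fe & W\\
\hline
1 & 0.18 & 0.50 & 1.10\\
\hline
2 & 0.10 & 0.26 & 0.56\\
\hline
3 & 0.06 & 0.15 & 0.31\\
\hline
\end{tabular}
\end{center}
\end{table}

As an example, take W/C at $b=2$ GeV$^{-1}$, with $F\propto(1-x_1)^3$, $x_1=0.8$ and $x_1'=0.4$. The double ratio (\ref{double}) is then about 0.6\% below unity at 800 GeV and about 4\% below unity at 120 GeV. Nuclear power corrections are expected at the level $\hat q_F\langle L\rangle/M^2\approx0.5\%$ for $M=5$ GeV, so the lower energy is preferable. A third target tests the $L^2$ law. For $\gamma R_A\ll1$, the ratio $(\Delta E_{\rm W}-\Delta E_{\rm C})/(\Delta E_{\rm Fe}-\Delta E_{\rm C})$ is 2.9, compared with 2.2 for a linear loss.

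Finite energy corrections grow as the beam energy is lowered. For tungsten with $\lambda=10$ and $b=2$ GeV$^{-1}$, the estimate (\ref{fin}), averaged over the nucleus, gives 3\% of the loss at 800 GeV and 19\% at 120 GeV. A precise analysis at 120 GeV, and any analysis at 50 GeV, should therefore keep the full integral (\ref{dF}). The nuclear distributions still drop out, because the factors $\tau_f^A$ are already common to all bins in Eq.~(\ref{WA}). Such an analysis should also include the terms of order $1/E$ that are not enhanced by the slope $\lambda$. These lie outside the soft gluon approximation and are known at first order in opacity$^{[14,15]}$. We have not made a fit, which would require Bessel-weighted yields in bins of $x_1$ and $x_2$.

In summary, the high energy loss of a quark in the Bessel-weighted Drell-Yan cross section is given by Eq.~(\ref{main}) to all orders in opacity. It is fixed by the strong coupling and the broadening, and it is exactly quadratic in the path length of a uniform medium. The same quantity follows from measured cross sections through Eq.~(\ref{extract}) or Eq.~(\ref{double}). Theory and experiment can thus be compared without choosing a set of nuclear parton distribution functions.

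\begin{thebibliography}{99}
\bibitem{s1} S.D. Drell and T.M. Yan, Phys. Rev. Lett. 25 (1970) 316.
\bibitem{s2} M.A. Vasiliev et al. (E866), Phys. Rev. Lett. 83 (1999) 2304.
\bibitem{s3} S.J. Brodsky and P. Hoyer, Phys. Lett. B298 (1993) 165.
\bibitem{s4} R. Baier, Yu.L. Dokshitzer, A.H. Mueller, S. Peign\'e and D. Schiff, Nucl. Phys. B484 (1997) 265; R. Baier et al., Nucl. Phys. B531 (1998) 403.
\bibitem{s5} B.G. Zakharov, JETP Lett. 63 (1996) 952.
\bibitem{s6} M. Gyulassy, P. L\'evai and I. Vitev, Nucl. Phys. B594 (2001) 371; B.G. Zakharov, JETP Lett. 73 (2001) 49.
\bibitem{s7} C.-G. Duan, L.-H. Song, S.-H. Wang and G.-L. Li, hep-ph/0601188.
\bibitem{s8} G.T. Garvey and J.C. Peng, Phys. Rev. Lett. 90 (2003) 092302.
\bibitem{s9} F. Arleo, C.-J. Na\"{\i}m and S. Platchkov, JHEP 01 (2019) 129.
\bibitem{s10} P. Hoyer, M. V\"anttinen and U. Sukhatme, Phys. Lett. B246 (1990) 217.
\bibitem{s11} H. Xing, Y. Guo, E. Wang and X.-N. Wang, arXiv:1110.1903; see also Z.-B. Kang et al., arXiv:2611.37043.
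\bibitem{s12} K. Greve et al. (nCTEQ), arXiv:2610.13633.
\bibitem{s13} F. Arleo et al., arXiv:2506.17454.
\bibitem{s14} W. Ke, J. Terry and I. Vitev, JHEP 02 (2025) 102, arXiv:2408.10310.
\bibitem{s15} W. Ke, arXiv:2610.00514.
\bibitem{s16} T. Liou, A.H. Mueller and B. Wu, Nucl. Phys. A916 (2013) 102, arXiv:1304.7677.
\bibitem{s17} B.G. Zakharov, arXiv:1807.09742; arXiv:1912.04875; arXiv:2003.10182.
\bibitem{s18} D. Boer, L. Gamberg, B. Musch and A. Prokudin, JHEP 10 (2011) 021.
\bibitem{s19} J.C. Collins, D.E. Soper and G. Sterman, Nucl. Phys. B250 (1985) 199; J. Collins, {\it Foundations of Perturbative QCD} (Cambridge University Press, 2011).
\bibitem{s20} N.N. Nikolaev and B.G. Zakharov, Z. Phys. C64 (1994) 631.
\bibitem{s21} M.P. Gaffney, Comm. Pure Appl. Math. 12 (1959) 1; E.B. Davies, Amer. J. Math. 109 (1987) 319.
\end{thebibliography}
\end{document}
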